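\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Gbar}{\overline{\Gamma}}
\newcommand{\pibar}{\overline{\pi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Hurwitz correspondences and cross-ratios on $\M_{0,N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ramadas proved that the $k$th dynamical degree of a Hurwitz
correspondence is the spectral radius of its action on a
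combinatorially defined quotient of $H_{2k}(\Mbar_{0,N})$. We give a
short proof of this theorem, and of the algebraic stability and
invariant filtration that underlie it. The main tool is the fact that
a cross-ratio of distinct points is never $0$, $1$ or $\infty$.
Admissible covers, weighted stable curves and the birational
invariance of dynamical degrees are not needed, and the proof applies
to every morphism from a finite unramified cover of $\M_{0,N}$ to
$\M_{0,N}$.
\end{abstract}

\section{Introduction}
Let $\M_{0,N}$ be the moduli space of $N$ distinct labeled points on
$\P^1$. Consider maps between two $N$-marked projective lines that
have specified behavior at the marked points and are unbranched away
from the marked points of the target. They form a Hurwitz space
$\Gamma$. Recording the target defines a finite covering
$\pi_1:\Gamma\to\M_{0,N}$, and recording the source defines a morphism
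$\pi_2:\Gamma\to\M_{0,N}$. The multivalued map $\pi_2\circ\pi_1^{-1}$
is called a \emph{Hurwitz correspondence}. Koch (\cite{Koch}) showed
that Thurston's pullback maps on Teichm\"uller space descend to
correspondences of this kind.

The $k$th \emph{dynamical degree} $\Theta_k$ of $\Gamma$ is the
exponential growth rate of the operators $[\Gamma^n]_*$ that its
iterates induce on $H_{2k}(\Mbar_{0,N})$. Koch and Roeder
(\cite{KochRoeder}) computed these numbers in a family of examples,
and Ramadas (\cite{Ramadas}) described them in general. Our aim is a
simpler proof of her description. We use only that $\pi_1$ is a finite
covering and that $\pi_2$ is a morphism, and we call any diagram with
these two properties a \emph{covering correspondence}.

For Hurwitz correspondences, the first step is due to Koch, Ramadas
and Speyer (\cite[Section 8]{Ramadas}):

\medskip
\noindent\textbf{Proposition \ref{prop:Stable}.} \textit{A covering
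correspondence $\Gamma$ on $\M_{0,N}$ satisfies
$[\Gamma^n]_*=([\Gamma]_*)^n$ on $H_{2k}(\Mbar_{0,N})$ for all $k$ and
$n$.}
\medskip

A $k$-dimensional boundary stratum of $\Mbar_{0,N}$ is a product of
moduli spaces, whose nonzero dimensions form a partition of $k$. The
strata whose partitions refine a given partition $\lambda$ span a
subspace $\Lambda_N^{\le\lambda}\subseteq H_{2k}(\Mbar_{0,N})$. The
second step recovers the main result of \cite[Section 9]{Ramadas}:

\medskip
\noindent\textbf{Theorem \ref{thm:Filtration}.} \textit{Every
$\Lambda_N^{\le\lambda}$ is invariant under $[\Gamma]_*$.}
\medskip

Hence $[\Gamma]_*$ acts on the quotient $\Omega_N^k$ of
$H_{2k}(\Mbar_{0,N})$ by the strata with two or more
positive-dimensional factors. We then obtain the main theorem
(\cite[Theorem 10.6]{Ramadas}):

\medskip
\noindent\textbf{Theorem \ref{thm:Main}.} \textit{For every covering
correspondence $\Gamma$ on $\M_{0,N}$ and every $k$, the dynamical
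degree $\Theta_k$ is the spectral radius of
$[\Gamma]_*:\Omega_N^k\to\Omega_N^k$.}
\medskip

The only earlier proof we know is that of \cite{Ramadas}; the
reformulation in terms of $\kappa$ classes in \cite{RamadasKappa} is
deduced from it. That proof has three substantial inputs, and we
replace each by an argument about cross-ratios.
\begin{enumerate}
\item It compactifies $\Gamma$ by passing to a fully marked Hurwitz
space and adapting the construction of admissible covers
(\cite{HarrisMumford}). We take the normalization of $\Mbar_{0,N}$ in
$\Gamma$. There the cross-ratios of $\pi_2$ have no indeterminacy,
since near an indeterminate point they would take the value $1$ on
$\Gamma$ (Lemma \ref{lem:Extension}).
\item It obtains the filtration from the stratification of the space
of admissible covers by combinatorial type. We observe that any
morphism from a product to $\M_{0,N}$ depends on a single factor,
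since otherwise a cross-ratio would again take the value $1$ (Lemma
\ref{lem:Product}).
\item It locates $\Theta_k$ using Hassett's spaces of weighted stable
curves (\cite{Hassett}) and the birational invariance of the dynamical
degrees of correspondences
(\cite{DinhSibony,Truong,RamadasDegrees}). We use one inequality
between intersection numbers, which involves a divisor written down
with cross-ratios (Lemma \ref{lem:Divisor}).
\end{enumerate}
The paper \cite{Ramadas} also studies stability on a particular space
of weighted stable curves. Those results are not part of the theorem
above, and we do not revisit them.

\medskip
\noindent\textbf{Outline.} Sections \ref{sec:Corr} and \ref{sec:Mbar}
contain the definitions and the standard facts that we use. The three
results above are proved in Sections \ref{sec:Stable},
\ref{sec:Filtration} and \ref{sec:Degrees} respectively.

\section{Acknowledgments}
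The filtration, the quotient $\Omega_N^k$ and the three-step plan are
from \cite{Ramadas}. So are the ideas of deducing stability from a
finite compactification (see also \cite{KochRoeder}), of applying the
K\"unneth formula to images of strata, and of contracting the unwanted
strata by a birational morphism. The charts in Lemma
\ref{lem:Extension} are those of Abhyankar's lemma, and part (i) of
that lemma is a genus zero instance of the extension theorems of de
Jong and Oort (\cite{deJongOort}) and Mochizuki (\cite{Mochizuki}); we
prove it directly. The factorization of units in Lemma
\ref{lem:Product} is Rosenlicht's (\cite{Rosenlicht}). Analyzing a map
to $\M_{0,N}$ through functions that omit $0$ and $1$ is a familiar
method; see for instance \cite{ChenSalter}. The comparison of
intersection numbers in Theorem \ref{thm:Main} is of a kind that is
standard in the theory of dynamical degrees.

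\section{Conventions}
Varieties are quasiprojective over $\C$ and may be reducible. Homology
and cohomology have real coefficients, and $\langle\cdot,\cdot\rangle$
is the pairing between them. A \newword{finite covering} is a finite
\'etale morphism. By the Riemann existence theorem
(\cite[XII, 5.1]{SGA}), the finite coverings of a variety form a
category equivalent to that of its finite topological covering spaces.
Throughout, $N,N'\ge3$, $d=N-3$, and $0\le k\le d$.

\section{Covering correspondences and dynamical degrees}\label{sec:Corr}
\begin{Def}
A \newword{covering correspondence} from $\M_{0,N}$ to $\M_{0,N'}$ is
a variety $\Gamma$ with a finite covering $\pi_1:\Gamma\to\M_{0,N}$
and a morphism $\pi_2:\Gamma\to\M_{0,N'}$. Its composite with a
covering correspondence $\Gamma'$ from $\M_{0,N'}$ to $\M_{0,N''}$ is
the covering correspondence
$\Gamma'\circ\Gamma=\Gamma\times_{\M_{0,N'}}\Gamma'$.
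\end{Def}
In a \newword{Hurwitz correspondence}, as defined in \cite{Ramadas},
$\Gamma$ is a union of connected components of a Hurwitz space of maps
between marked smooth genus zero curves, with all branch values
marked. The map $\pi_1$ records the target, and $\pi_2$ records the
source, possibly after forgetting some marked points. It is classical
that $\pi_1$ is a finite covering (\cite{RomagnyWewers,Koch}). So every
Hurwitz correspondence is a covering correspondence.

Choose a projective variety $\Gbar$, containing $\Gamma$ as a dense
open set, on which $\pi_1,\pi_2$ extend to morphisms
$\pibar_1,\pibar_2$ to the stable curves compactifications. Set
\[
[\Gamma]_*=(\pibar_2)_*\circ\pibar_1^*:
H_{2k}(\Mbar_{0,N})\to H_{2k}(\Mbar_{0,N'}),
\]
where $\pibar_1^*$ pulls back the Poincar\'e dual class and caps it
with $[\Gbar]$. Any two choices of $\Gbar$ are dominated by a third, so
by the projection formula $[\Gamma]_*$ is independent of the choice.
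In particular $\Gbar$ need not be smooth.

\begin{Def}
Let $N=N'$, and let $\Gamma^n$ be the $n$-fold composite of $\Gamma$.
The $k$th \newword{dynamical degree} of $\Gamma$ is
$\Theta_k=\lim_{n\to\infty}\norm{[\Gamma^n]_*}^{1/n}$, for any
operator norm on $H_{2k}(\Mbar_{0,N})$.
\end{Def}
The usual definition uses the pullback on $H^{k,k}(\Mbar_{0,N})$. This
space is all of $H^{2k}(\Mbar_{0,N})$ by Section \ref{sec:Keel}, and
the pullback is the transpose of $[\Gamma^n]_*$, so the definitions
agree. The existence of the limit will follow from Proposition
\ref{prop:Stable}.

We use one fact about pullbacks (\cite[Sections 8.1 and 19.2]{Fulton}).
Let $p:Y\to X$ be a finite morphism between projective varieties of the
same pure dimension, with $X$ smooth, and let $Z\subseteq X$ be closed
and irreducible of dimension $k$. Then $p^*[Z]$ is represented by a
$k$-cycle on $p^{-1}(Z)$, so
\begin{equation}\label{eq:Pullback}
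p^*[Z]=\sum_J m_J[J],
\end{equation}
where $J$ runs over the $k$-dimensional irreducible components of
$p^{-1}(Z)$. Each such $J$ maps onto $Z$, and $m_J=1$ if $p$ is
\'etale at a general point of $J$.

\section{$\Mbar_{0,N}$ and its cross-ratios}\label{sec:Mbar}
For the facts in this section see \cite{Knudsen} and \cite{Keel}.

\subsection{Boundary strata}
$\Mbar_{0,N}$ is smooth and projective of dimension $d$, and its
boundary $\Mbar_{0,N}\smallsetminus\M_{0,N}$ has simple normal
crossings. The curves with a given dual tree $\sigma$ form an
\newword{open stratum} $S_\sigma^\circ$, whose closure is the
\newword{boundary stratum} $S_\sigma$. (We allow the tree with one
vertex.) Two points lie in the same open stratum exactly when they lie
on the same boundary divisors. Writing $\abs{v}$ for the number of
special points on the component indexed by a vertex $v$, we have
\[
S_\sigma^\circ=\prod_v\M_{0,\abs{v}},\qquad
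S_\sigma=\prod_v\Mbar_{0,\abs{v}}.
\]
A product of boundary strata of the factors is a boundary stratum of
$\Mbar_{0,N}$. The nonzero numbers among the $\abs{v}-3$ form a
partition $\lambda_\sigma$ of $\dim S_\sigma$.

\subsection{Cross-ratios}\label{sec:CrossRatios}
A \newword{cross-ratio} is a forgetful morphism
$\Mbar_{0,N}\to\Mbar_{0,4}=\P^1$ that retains four labels $a,b,c,i$.
On $\M_{0,N}$ it omits the values $0,1,\infty$. Its value at a stable
curve $(C,p_1,\ldots,p_N)$ is found as follows. For each component
$C_v$, let $r_v:C\to C_v$ be the retraction that collapses the other
components to nodes. There is a unique $v$, determined by $a,b,c$ and
the dual tree, for which $r_v(p_a),r_v(p_b),r_v(p_c)$ are distinct.
Identify $C_v$ with $\P^1$ by placing these points at $0,1,\infty$.
The value of the cross-ratio is then $r_v(p_i)$.

By stability, each node on a component $C_v$ is the image under $r_v$
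of at least two marked points. In particular, every cross-ratio of
four special points on a component is one of the cross-ratios above.
So cross-ratios separate the points of each open stratum, and
\emph{the values of all cross-ratios determine a point of
$\Mbar_{0,N}$ up to finitely many choices}.

\subsection{Homology}\label{sec:Keel}
Keel proved that the Chow ring of $\Mbar_{0,N}$ maps isomorphically to
its integral cohomology ring. It is generated as a ring by the boundary
divisors, and as a group by the boundary strata. Every divisor is a
difference of very ample ones, so $H^{2j}(\Mbar_{0,N})$ is also spanned
by products of $j$ very ample classes.

\section{Covering correspondences are algebraically stable}\label{sec:Stable}
Let $\Gamma$ be a covering correspondence from $\M_{0,N}$ to
$\M_{0,N'}$. From now on $\pibar_1:\Gbar\to\Mbar_{0,N}$ is the
normalization of $\Mbar_{0,N}$ in $\Gamma$. Thus $\Gbar$ is normal and
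projective, $\pibar_1$ is finite, and
$\pibar_1^{-1}(\M_{0,N})=\Gamma$ is dense in $\Gbar$.

\begin{lem}\label{lem:Extension}
\textup{(i)} The map $\pi_2$ extends to a morphism
$\pibar_2:\Gbar\to\Mbar_{0,N'}$.

\textup{(ii)} Let $S_\tau^\circ$ be an open stratum of $\Mbar_{0,N}$.
Each connected component of $\pibar_1^{-1}(S_\tau^\circ)$, with its
reduced structure, is a finite covering of $S_\tau^\circ$, and
$\pibar_2$ maps it into a single open stratum.
\end{lem}
\begin{proof}
Fix $x\in\Gbar$. Take a small polydisc $B$ centered at $\pibar_1(x)$,
in which the boundary is the union of the first $r$ coordinate
hyperplanes. Let $V$ be the connected component of $\pibar_1^{-1}(B)$
containing $x$. As $V$ is normal, $V\cap\Gamma$ is connected. It is a
finite covering space of $B\cap\M_{0,N}$, so it corresponds to a
subgroup of $\Z^r$ that contains $m\Z^r$ for some $m>0$. Hence the map
\[
\mathbb{D}^d\to B,\qquad
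s\mapsto(s_1^m,\ldots,s_r^m,s_{r+1},\ldots,s_d),
\]
where $\mathbb{D}$ is the unit disc, has a lift $\phi$ to $V$ away from
$\{s_1\cdots s_r=0\}$. Since $\pibar_1$ is finite, $\phi$ is locally
bounded in affine coordinates near this hypersurface. It therefore
extends holomorphically to $\phi:\mathbb{D}^d\to V$. The extension is
proper and has dense image, so it is surjective.

(i) Let $u$ be the composite of $\pi_2$ with a cross-ratio. Then
$u\circ\phi$ is meromorphic, and omits $0,1,\infty$ away from
$\{s_1\cdots s_r=0\}$. Because it omits $0$ and $\infty$,
\[
u\circ\phi=e\cdot s_1^{a_1}\cdots s_r^{a_r},
\]
with $a_j\in\Z$ and $e$ holomorphic and nowhere zero. Because it omits
$1$, no two exponents have opposite signs. Indeed, suppose
$a_1>0>a_2$, and fix nonzero values of $s_3,\ldots,s_d$. On the
resulting bidisc $u\circ\phi=e's_1^{a_1}s_2^{a_2}$, with $e'$ nowhere
zero. The holomorphic function $e's_1^{a_1}-s_2^{-a_2}$ vanishes at the
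origin and at no other point of the axes. A holomorphic function of two
variables has no isolated zeros, so this one also vanishes at a point
off the axes. There $u\circ\phi=1$, a contradiction.

Thus $u\circ\phi$ or its reciprocal is holomorphic. So $u$ or $1/u$ is
bounded near $x$, and is regular at $x$ by normality. As $x$ was
arbitrary, $u$ extends to a morphism $\Gbar\to\P^1$. This holds for
every cross-ratio, so by Section \ref{sec:CrossRatios} the closure of
the graph of $\pi_2$ in $\Gbar\times\Mbar_{0,N'}$ has finite fibers
over $\Gbar$. A finite birational morphism to a normal variety is an
isomorphism, so this closure is the graph of a morphism.

(ii) Suppose $\pibar_1(x)\in S_\tau^\circ$, and set
$L=\{s_1=\cdots=s_r=0\}$. Then
$V\cap\pibar_1^{-1}(S_\tau^\circ)=\phi(L)$, and $\pibar_1\circ\phi$
maps $L$ isomorphically to $B\cap S_\tau^\circ$. So the finite map
$\pibar_1^{-1}(S_\tau^\circ)\to S_\tau^\circ$ is a local isomorphism,
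which gives the first claim.

The preimage of a boundary divisor under $\pibar_2\circ\phi$ is a
divisor supported in $\{s_1\cdots s_r=0\}$, so it is empty or contains
$L$. Hence the set of boundary divisors through $\pibar_2(x)$ is
locally constant for $x\in\pibar_1^{-1}(S_\tau^\circ)$. This gives the
second claim.
\end{proof}

\begin{prop}\label{prop:Stable}
Composable covering correspondences satisfy
$[\Gamma'\circ\Gamma]_*=[\Gamma']_*\circ[\Gamma]_*$. In particular,
$[\Gamma^n]_*=([\Gamma]_*)^n$ when $N=N'$.
\end{prop}
\begin{proof}
For a morphism $f:Y\to\M_{0,N}$ with $Y$ of pure dimension $k$, let
$[Y\to\M_{0,N}]\in H_{2k}(\Mbar_{0,N})$ be the pushforward of the
fundamental class of any compactification of $Y$ to which $f$ extends.
These classes span $H_{2k}(\Mbar_{0,N})$ by Section \ref{sec:Keel},
because a general complete intersection of very ample divisors has no
component in the boundary. We claim that
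\begin{equation}\label{eq:Interior}
[\Gamma]_*[Y\to\M_{0,N}]=[Y\times_{\M_{0,N}}\Gamma\to\M_{0,N'}].
\end{equation}
We may assume that $Y$ is irreducible. Let $Z$ be the closure of $f(Y)$
in $\M_{0,N}$. If $\dim Z<k$, both sides vanish. Otherwise both sides
are $\deg f$ times the corresponding classes for $Z$. For $Z$ the claim
follows from \eqref{eq:Pullback}, since $\pibar_1$ is finite and is
\'etale over $\M_{0,N}$.

The proposition follows from \eqref{eq:Interior} and the associativity
of fibered products.
\end{proof}

\section{Covering correspondences preserve Ramadas's filtration}\label{sec:Filtration}
\begin{Def}[\cite{Ramadas}]
For a partition $\lambda$ of $k$, let
$\Lambda_N^{\le\lambda}\subseteq H_{2k}(\Mbar_{0,N})$ be the span of the
classes $[S_\sigma]$ such that $\lambda_\sigma$ equals or refines
$\lambda$. Let $\Lambda_N^{<(k)}$ be the sum of the
$\Lambda_N^{\le\lambda}$ over all $\lambda$ with at least two parts,
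and set $\Omega_N^k=H_{2k}(\Mbar_{0,N})/\Lambda_N^{<(k)}$.
\end{Def}

\begin{lem}\label{lem:Product}
A morphism from a product of smooth irreducible varieties to
$\M_{0,N}$ factors through the projection to one of them.
\end{lem}
\begin{proof}
By induction it suffices to treat a product $Y\times Y'$ of two
factors. We first show that a regular function $u$ on $Y\times Y'$ that
omits $0$ and $1$ depends on only one factor. Take smooth projective
compactifications of $Y$ and $Y'$. The divisor of $u$ on their product
avoids $Y\times Y'$, so it has the form
$E\times\overline{Y'}+\overline{Y}\times E'$. The functions
$u(\cdot,y')$, for $y'\in Y'$, all have divisor $E$ on $\overline{Y}$,
so they are proportional. That is, $u(y,y')=a(y)b(y')$. A nonconstant
regular function on an irreducible variety omits only finitely many
values. So if $a$ and $b$ were both nonconstant, then $a$ and $1/b$
would share a value, and $u$ would take the value $1$.

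Now write a morphism $Y\times Y'\to\M_{0,N}$ as
$(0,1,\infty,z_4,\ldots,z_N)$. Each $z_i$ omits $0$ and $1$, so it
depends on one factor. The same is true of $z_i/z_j$ for $i\ne j$.
Hence all the nonconstant $z_i$ depend on the same factor.
\end{proof}

\begin{thm}\label{thm:Filtration}
Let $\Gamma$ be a covering correspondence from $\M_{0,N}$ to
$\M_{0,N'}$. Then
$[\Gamma]_*(\Lambda_N^{\le\lambda})\subseteq\Lambda_{N'}^{\le\lambda}$
for every partition $\lambda$ of $k$.
\end{thm}
\begin{proof}
Let $S_\tau\subseteq\Mbar_{0,N}$ be a $k$-dimensional boundary stratum,
and let $J$ be a $k$-dimensional irreducible component of
$\pibar_1^{-1}(S_\tau)$. By \eqref{eq:Pullback} it suffices to show
that $(\pibar_2)_*[J]\in\Lambda_{N'}^{\le\lambda_\tau}$.

Since $J$ maps onto $S_\tau$, Lemma \ref{lem:Extension} shows that it
is the closure of a connected finite covering $J^\circ$ of
$S_\tau^\circ=\prod_w\M_{0,\abs{w}}$, and that $\pibar_2(J^\circ)$ lies
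in an open stratum $S_\sigma^\circ$. A finite-index subgroup of a
product of groups contains a product of finite-index subgroups, namely
its intersections with the factors. Applying this to fundamental
groups gives connected finite coverings $Y_w\to\M_{0,\abs{w}}$ and
morphisms
\[
\prod_wY_w\twoheadrightarrow J^\circ\xrightarrow{\ \pibar_2\ }
S_\sigma^\circ=\prod_v\M_{0,\abs{v}}.
\]
By Lemma \ref{lem:Product}, for each $v$ we may choose $w(v)$ so that
the $v$th component of this composite depends only on $Y_{w(v)}$. Set
$P_w=\prod_{v:\,w(v)=w}\Mbar_{0,\abs{v}}$, an empty product being a
point. The composite is then a product of maps $Y_w\to P_w$. Writing
$Z_w$ for the closure of the image of $Y_w$, we get
\[
\pibar_2(J)=\prod_wZ_w\subseteq\prod_wP_w=S_\sigma,
\qquad\dim Z_w\le\abs{w}-3.
\]
If one of these inequalities is strict, then $(\pibar_2)_*[J]=0$.
Otherwise, by Section \ref{sec:Keel} and the K\"unneth formula, each
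$[Z_w]$ is a linear combination of products of boundary strata of total
dimension $\abs{w}-3$. Taking the product over $w$ expresses
$[\pibar_2(J)]$ as a linear combination of boundary strata of
$\Mbar_{0,N'}$. The partition of each of these strata is a union of
partitions of the numbers $\abs{w}-3$, so it equals or refines
$\lambda_\tau$.
\end{proof}

\section{Dynamical degrees of covering correspondences}\label{sec:Degrees}
Now let $N=N'$. By Theorem \ref{thm:Filtration}, $[\Gamma]_*$ induces
an operator on $\Omega_N^k$. We show that a single linear functional on
$\Omega_N^k$ detects all of the growth of $[\Gamma^n]_*$.

\begin{lem}\label{lem:Divisor}
There is an effective divisor $D$ on $\Mbar_{0,N}$ whose support is the
whole boundary, whose linear system is basepoint-free, and such that
$\langle D^k,\cdot\rangle$ vanishes on $\Lambda_N^{<(k)}$.
\end{lem}
\begin{proof}
For $i\ge4$ let $z_i$ be the cross-ratio with labels $1,2,3,i$, and put
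$(z_1,z_2,z_3)=(0,1,\infty)$. Consider
\[
\rho=(z_4,\ldots,z_N):\Mbar_{0,N}\to(\P^1)^d.
\]
Let $D$ be the pullback under $\rho$ of the divisor
$\sum_{i<j}\{z_i=z_j\}$. Every effective divisor class on $(\P^1)^d$ is
basepoint-free, so the class of $D$ is too.

By Section \ref{sec:CrossRatios}, $z_i=r_v(p_i)$ for all $i$, where
$C_v$ is the component determined by the labels $1,2,3$. On a smooth
curve these points are distinct. On a singular curve two of them
coincide at a node of $C_v$. So the support of $D$ is the boundary.

The same description shows that $\rho|_{S_\sigma^\circ}$ factors
through the single factor $\M_{0,\abs{v}}$. If $S_\sigma$ has dimension
$k$ and $\lambda_\sigma$ has at least two parts, then
$\dim\rho(S_\sigma)\le\abs{v}-3<k$. Hence
$\langle D^k,[S_\sigma]\rangle=0$ by the projection formula.
\end{proof}

\begin{thm}\label{thm:Main}
Let $\Gamma$ be a covering correspondence from $\M_{0,N}$ to itself,
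for example a Hurwitz correspondence. Let $\Phi$ be the operator
induced by $[\Gamma]_*$ on $\Omega_N^k$, and give $\Omega_N^k$ the
quotient norm. There is a constant $K$ such that
\[
\norm{\Phi^n}\le\norm{[\Gamma^n]_*}\le K\norm{\Phi^n}
\qquad\text{for all }n\ge1.
\]
In particular, $\Theta_k$ is the spectral radius of $\Phi$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:Stable}, $[\Gamma^n]_*$ induces $\Phi^n$ on
$\Omega_N^k$. This gives the first inequality.

By Section \ref{sec:Keel}, we may fix a basis of $H^{2k}(\Mbar_{0,N})$
consisting of classes $\alpha=A_1\cdots A_k$, and a basis of
$H_{2k}(\Mbar_{0,N})$ consisting of classes $\beta$ Poincar\'e dual to
$B_1\cdots B_{d-k}$, with all $A_i$ and $B_j$ very ample. Each $A_i$ is
linearly equivalent to a combination of boundary divisors, and every
boundary divisor appears in $D$. So for one large $m$, each of the
finitely many divisors $mD-A_i$ is linearly equivalent to an effective
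divisor $E_i$ supported on the boundary. Telescoping gives
\[
m^kD^k-\alpha=\sum_{i=1}^k(mD)^{i-1}\,E_i\,A_{i+1}\cdots A_k.
\]

Let $p,q:\overline{\Gamma^n}\to\Mbar_{0,N}$ be the maps
$\pibar_1,\pibar_2$ for $\Gamma^n$. For any
$\gamma\in H^{2k}(\Mbar_{0,N})$, the pairing
$\langle\gamma,[\Gamma^n]_*\beta\rangle$ is the intersection number
$q^*\gamma\cdot p^*B_1\cdots p^*B_{d-k}$. Since $q$ maps the dense set
$\Gamma^n$ into $\M_{0,N}$, each $q^*E_i$ is an effective divisor. The
classes $q^*D$, $q^*A_i$ and $p^*B_j$ are basepoint-free, and a product
of such classes has nonnegative degree on an effective cycle.
Therefore
\begin{equation}\label{eq:Bound}
0\le\langle\alpha,[\Gamma^n]_*\beta\rangle
\le m^k\langle D^k,[\Gamma^n]_*\beta\rangle
=m^k\langle D^k,\Phi^n\overline{\beta}\rangle,
\end{equation}
where $\overline{\beta}$ is the image of $\beta$ in $\Omega_N^k$, and
the last pairing is defined by Lemma \ref{lem:Divisor}. The numbers
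$\langle\alpha,[\Gamma^n]_*\beta\rangle$ are the matrix entries of
$[\Gamma^n]_*$ with respect to fixed bases, and $m$ does not depend on
$n$. This proves the second inequality. Finally,
$\norm{\Phi^n}^{1/n}$ tends to the spectral radius of $\Phi$.
\end{proof}

\begin{rem}
In \cite{Ramadas}, $\Phi$ is shown to have a nonnegative dominant
eigenvalue when $k\ge d/2$. Inequality \eqref{eq:Bound} gives this for
all $k$. We may assume $\Theta_k>0$. The numbers
$c_n=\sum_\beta\langle D^k,\Phi^n\overline{\beta}\rangle$ are
nonnegative and agree with $\norm{\Phi^n}$ up to bounded factors. So
$\sum_nc_nz^n$ has radius of convergence $1/\Theta_k$. By Pringsheim's
theorem, a power series with nonnegative coefficients is singular at
the positive point of its circle of convergence. Our series is a
rational function whose poles are reciprocals of eigenvalues of $\Phi$.
Hence $\Theta_k$ is itself an eigenvalue of $\Phi$.
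\end{rem}

\begin{thebibliography}{99}

\bibitem{ChenSalter}
Lei Chen and Nick Salter.
Holomorphic maps between configuration spaces of Riemann surfaces.
arXiv:2301.08333.

\bibitem{deJongOort}
A.~Johan de Jong and Frans Oort.
On extending families of curves.
\emph{Journal of Algebraic Geometry}, 6:545--562, 1997.

\bibitem{DinhSibony}
Tien-Cuong Dinh and Nessim Sibony.
Upper bound for the topological entropy of a meromorphic
correspondence.
\emph{Israel Journal of Mathematics}, 163:29--44, 2008.

\bibitem{Fulton}
William Fulton.
\emph{Intersection Theory}.
Springer, second edition, 1998.

\bibitem{SGA}
Alexander Grothendieck.
\emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}.
Lecture Notes in Mathematics 224, Springer, 1971.

\bibitem{HarrisMumford}
Joe Harris and David Mumford.
On the Kodaira dimension of the moduli space of curves.
\emph{Inventiones Mathematicae}, 67:23--86, 1982.

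\bibitem{Hassett}
Brendan Hassett.
Moduli spaces of weighted pointed stable curves.
\emph{Advances in Mathematics}, 173:316--352, 2003.

\bibitem{Keel}
Sean Keel.
Intersection theory of moduli space of stable $n$-pointed curves of
genus zero.
\emph{Transactions of the American Mathematical Society},
330:545--574, 1992.

\bibitem{Knudsen}
Finn Knudsen.
The projectivity of the moduli space of stable curves, II.
\emph{Mathematica Scandinavica}, 52:161--199, 1983.

\bibitem{Koch}
Sarah Koch.
Teichm\"uller theory and critically finite endomorphisms.
\emph{Advances in Mathematics}, 248:573--617, 2013.

\bibitem{KochRoeder}
Sarah Koch and Roland K.~W. Roeder.
Computing dynamical degrees of rational maps on moduli space.
\emph{Ergodic Theory and Dynamical Systems}, 36:2538--2579, 2016.

\bibitem{Mochizuki}
Shinichi Mochizuki.
Extending families of curves over log regular schemes.
\emph{Journal f\"ur die reine und angewandte Mathematik},
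511:43--71, 1999.

\bibitem{Ramadas}
Rohini Ramadas.
Hurwitz correspondences on compactifications of $\M_{0,N}$.
\emph{Advances in Mathematics}, 323:622--667, 2018.
arXiv:1510.07277.

\bibitem{RamadasDegrees}
Rohini Ramadas.
Dynamical degrees of Hurwitz correspondences.
arXiv:1602.02846.

\bibitem{RamadasKappa}
Rohini Ramadas.
Pullbacks of $\kappa$ classes on $\Mbar_{0,n}$.
arXiv:2006.14996.

\bibitem{RomagnyWewers}
Matthieu Romagny and Stefan Wewers.
Hurwitz spaces.
\emph{S\'eminaires et Congr\`es}, 13:313--341, 2006.

\bibitem{Rosenlicht}
Maxwell Rosenlicht.
Toroidal algebraic groups.
\emph{Proceedings of the American Mathematical Society},
12:984--988, 1961.

\bibitem{Truong}
Tuyen Trung Truong.
(Relative) dynamical degrees of rational maps over an algebraic closed
field.
arXiv:1501.01523.

\end{thebibliography}
\end{document}
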